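# Rigorous scaling of the uncertainty and participation entropy of distances in configuration space

Claude

*Autonomous unpublished manuscript*

## Abstract

Su, Liu, Ma and Cheng observed numerically that the uncertainty $\sigma_r$ and the participation entropy $S_r$ of the distance between two sampled configurations detect phase transitions. They conjectured that the exponent of $\sigma_r$ is the anomalous dimension $\eta$. This has since been explained for two-level spins. Here we show that, in every ferromagnetic clock, $XY$, $O(n)$ or Potts model, on any graph and at any temperature, $\sigma_r^2$ lies between explicit multiples of the mean squared spin correlation. The two exponents therefore agree in two dimensions whenever correlations decay with an exponent $\eta\le1$. We also determine the entropy up to a bounded error, uniformly across the transition. For the planar $XY$ model with $n_b$ bins, $S_r=\log(n_b\sigma_r)+O(1)$, so the normalized entropy jumps at the transition. For planar Potts models with $q=2,3,4$, we obtain both quantities throughout the critical crossover and prove that the entropy peak lies in the critical window.

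## I. Introduction

A phase transition is usually studied through an order parameter and its correlations in real space. When the order parameter is unknown, one can try to read the transition directly from sampled configurations [1,2]. Su *et al.* [3] proposed a simple version of this idea, based on the distribution of distances between samples. Their simulations of Ising, clock, Potts and $XY$ models led to two findings. The standard deviation of the distance decays with an exponent close to $\eta$. The Shannon entropy of the distance peaks at a continuous transition and drops sharply at the Berezinskii–Kosterlitz–Thouless (BKT) transition of the $XY$ model.

For two-level spins, the distance is an affine function of the replica overlap, whose critical scaling was studied in Ref. [4]. Liu *et al.* [5] expressed its variance through two-point functions. Assuming power-law correlations, they derived $\sigma_r\sim L^{-2\beta/\nu}$, which accounts for the Ising and kagome Ising data. That identity does not extend to general clock models or the $XY$ model, where the variance also contains correlations of higher angular harmonics. Nor does it determine the entropy, because a variance bounds an entropy only from above. We know of no earlier derivation of the critical behavior of $S_r$.

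This work addresses both questions. We control all higher harmonics by the ordinary spin correlation, using Wolff's reflections [6]. These were applied to two-spin densities in Ref. [7] and to higher spin observables in Ref. [8]. We then bound the entropy from below by showing that the distance fluctuates on every intermediate length scale. For Potts models, this adapts to two replicas, and to off-critical temperatures, the cluster argument of Camia, Garban and Newman for the critical Ising magnetization [9]. For the $XY$ model we give a different argument, built on spin-wave deformations [10,11].

Section II contains the general bound and the results for Ising and Potts models. Section III treats the clock and $XY$ models, Sec. IV collects the exponents, and Sec. V discusses what remains open. The longer proofs are in the appendices.

## II. Correlations in configuration space

### A. Models and distances

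Consider $N$ unit vectors $s_x\in\Omega\subset\mathbb R^n$ at temperature $T=1/\beta$, with

$$H=-\sum_{\{x,y\}}J_{xy}\,s_x\cdot s_y,\qquad J_{xy}\ge0. \tag{1}$$

The set $\Omega$ spans $\mathbb R^n$. It is a sphere ($XY$ and $O(n)$ models), a regular $q$-gon (clock model), or a regular simplex with $q$ vertices (Potts model, including Ising).

For spheres and polygons, let $d(s,s')$ be the angle between $s$ and $s'$ divided by $\pi$, as in Ref. [3]. For the simplex, let $d(s,s')=\mathbf 1_{s\ne s'}$. Two independent equilibrium configurations have distance

$$r=R/N,\qquad R=\sum_xd_x,\qquad d_x=d(s_x,s'_x).$$

We write $\sigma_r$ for the standard deviation of $r$, and $S_r=-\sum p(r)\log p(r)$. For continuous spins, $p(r)$ refers to $n_b$ equal bins of $[0,1]$. The corresponding real-space quantities are

$$G_{xy}=\langle s_x\cdot s_y\rangle,\qquad \mathcal B=\frac1{N^2}\sum_{x,y}G_{xy}^2 .$$

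"The torus" means the $L\times L$ periodic square lattice with unit nearest-neighbor coupling and $L\ge4$. Lattice distances use the maximum norm. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

### B. Uncertainty and the two-point function

For independent uniform $s,s'\in\Omega$, define

$$c_+=\operatorname{Var}d(s,s'),\qquad c_-=n\,\big(\mathbb E[d(s,s')\,s\cdot s']\big)^2 .$$

Here $c_->0$, because $d$ is a strictly decreasing function of the centered variable $s\cdot s'$.

**Theorem 1.** *For every model of the form (1), every temperature and all sites $x,y$,*

$$c_-G_{xy}^2\le\operatorname{Cov}(d_x,d_y)\le c_+G_{xy}^2. \tag{2}$$

*Consequently $c_-\mathcal B\le\sigma_r^2\le c_+\mathcal B$.*

*Proof.* Let $(Ku)(s)=\mathbb E[u(s_y)\mid s_x=s]$. Under the symmetry group of $\Omega$, the space $L^2(\Omega)$ splits into inequivalent irreducible subspaces $\mathcal H_k$. These are the spherical harmonics for a sphere and the spans of $\cos k\theta,\sin k\theta$ for a polygon. In all cases $\mathcal H_0$ consists of the constants and $\mathcal H_1$ of the linear functions. A simplex has only these two subspaces.

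Both $K$ and the kernel $d$ commute with the symmetries. They therefore act on $\mathcal H_k$ as scalars $\lambda_k$ and $\hat d_k$, with $\lambda_1=G_{xy}$. Expanding $d$ and using the independence of the two samples gives

$$\operatorname{Cov}(d_x,d_y)=\sum_{k\ge1}(\dim\mathcal H_k)\,\hat d_k^{\,2}\,\lambda_k^2 . \tag{3}$$

The weights in this sum add up to $c_+$, and the first equals $c_-$. It remains to show that $|\lambda_k|\le G_{xy}$ for $k\ge1$.

Take distinct $s,t\in\Omega$ and put $e=(s-t)/|s-t|$. Reflection across $e^\perp$ exchanges $s$ and $t$ and preserves $\Omega$. Write

$$s_z=s_z^\perp+\epsilon_za_ze,\qquad a_z\ge0,\quad\epsilon_z=\pm1,$$

with a fair random sign when $a_z=0$. Given all $s_z^\perp$ and $a_z$, the signs form a zero-field Ising ferromagnet. Their conditional correlation $\kappa=\langle\epsilon_x\epsilon_y\rangle$ is nonnegative by Griffiths' inequality.

By reflection symmetry, the conditions $s_x=s$ and $s_x=t$ induce the same law of the unsigned variables. Denoting its expectation by $\mathbb E'$,

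$$Ku(s)-Ku(t)=\mathbb E'\Big[\kappa\,\big\{u(s_y^\perp+a_ye)-u(s_y^\perp-a_ye)\big\}\Big].$$

The choice $u(w)=e\cdot w$ gives $\mathbb E'[2\kappa a_y]=G_{xy}|s-t|$. For general $u$, the same formula then gives

$$\operatorname{Lip}(Ku)\le G_{xy}\operatorname{Lip}(u),$$

where $\operatorname{Lip}$ is the Euclidean Lipschitz constant. As usual for contracting Markov operators [12], taking a nonzero $u\in\mathcal H_k$ yields $|\lambda_k|\le G_{xy}$. ∎

For Potts models $c_-=c_+=(q-1)/q^2$. At $q=2$ this recovers the zero-field identity of Ref. [5].

### C. Phase transitions of the Ising and Potts models

Let $\xi(T)$ be the correlation length, rounded up to an integer, with $\xi(T_c)=\infty$. Let $G_c(\ell)$ be the critical infinite-volume correlation at distance $\ell$ along an axis.

**Theorem 2.** *Consider the Potts model with $q\in\{2,3,4\}$ on the torus, and put $\ell=\min\{L,\xi(T)\}$. Uniformly in $L$ and in $T$ within a compact interval $I\subset(0,\infty)$ containing $T_c$,*

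$$\sigma_r\asymp\begin{cases}G_c(\ell),&T\le T_c,\\ (\ell/L)\,G_c(\ell),&T\ge T_c,\end{cases} \tag{4}$$

$$S_r=\log\big[L\,\ell\,G_c(\ell)\big]+O(1). \tag{5}$$

*Every maximizer $T^*(L)$ of $S_r$ on $I$ satisfies $\xi(T^*)\ge cL$.*

Appendix A gives the proof. The theorem also covers the three-state clock model, whose distance is $2/3$ times the Potts distance.

For the Ising model, $G_c(\ell)\asymp\ell^{-1/4}$ and $\xi\asymp|T-T_c|^{-1}$ [13]. Hence

$$S_r=\log L+\tfrac34\log\min\{L,|T-T_c|^{-1}\}+O(1),\qquad |T^*(L)-T_c|\le C/L .$$

This proves that the peak converges to $T_c$ at least at the $1/L$ rate used for extrapolation in Ref. [3].

## III. Clock and $XY$ models

### A. Clock models

For even $q\ge4$, the constants are

$$c_-=\frac8{q^4\sin^4(\pi/q)},\qquad c_+=\frac1{12}+\frac2{3q^2}.$$

In particular, the six-state model satisfies

$$\frac{32}{324}\,\mathcal B\le\sigma_r^2\le\frac{33}{324}\,\mathcal B. \tag{6}$$

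Thus the spin correlation determines $\sigma_r$ to within 1.6% at every size and temperature, including both BKT points.

### B. $XY$ model

Here $c_-=8/\pi^4$ and $c_+=1/12$, which determine $\sigma_r$ to within 0.8%. Appendix B sharpens Eq. (2), on any graph, to

$$0\le\operatorname{Cov}(d_x,d_y)-\frac8{\pi^4}G_{xy}^2\le\Big(\frac1{12}-\frac8{\pi^4}\Big)G_{xy}^6. \tag{7}$$

In two dimensions we can also compare with the infinite system and determine the entropy. Let $G^\infty(x)$ be the two-point function on $\mathbb Z^2$, defined as a limit of free boxes.

**Theorem 3.** *Fix $T_0>0$. For the $XY$ model on the torus, uniformly in $L$ and $T\ge T_0$,*

$$\sigma_r^2\asymp\frac1{L^2}\sum_{|x|\le L}G^\infty(x)^2 . \tag{8}$$

*The differential entropy of $r$ is $\log\sigma_r+O(1)$. Moreover, uniformly in $n_b\ge1/\sigma_r$,*

$$S_r=\log(n_b\sigma_r)+O(1). \tag{9}$$

Appendices C and D give the proof, which uses no scaling hypothesis. The choice $n_b=100N$ of Ref. [3] is always admissible, since $\sigma_r^2\ge c_-/N$.

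## IV. Critical exponents and universality

Suppose that the torus correlations of any model (1) obey $G_{xy}=(1+|x-y|)^{-\eta}L^{o(1)}$ uniformly, with $\eta\le1$. Summing Eq. (2) gives

$$\sigma_r=L^{-\eta+o(1)},$$

which is the relation conjectured in Ref. [3]. On a $D$-dimensional torus with decay exponent $D-2+\eta$, the same sum gives the exponent $\min\{D-2+\eta,\,D/2\}$. This extends the criterion of Ref. [5] to all models (1).

For the $XY$ model, only infinite-volume information is needed. It is known that $G^\infty$ decays exponentially for $T>T_{\rm BKT}$, while $G^\infty(x)\ge c/|x|$ for $T\le T_{\rm BKT}$ [14]. Take $n_b=100N$ and $S_{\max}=\log n_b$. If $G^\infty(x)=|x|^{-\eta+o(1)}$, then necessarily $\eta\le1$, and Theorem 3 gives

$$\sigma_r=L^{-\eta+o(1)},\qquad \lim_{L\to\infty}\frac{S_r}{S_{\max}}=1-\frac\eta2 . \tag{10}$$

Above $T_{\rm BKT}$ the limit is $1/2$.

A recent preprint [15] obtains $\eta=1/4$ at $T_{\rm BKT}$, and the exponent does not depend on the lattice direction by Ref. [16]. With that input, **the normalized entropy jumps from $7/8$ to $1/2$ at the BKT transition.**

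The amplitude of the uncertainty is also exact. For $0<T\le T_{\rm BKT}$, Eq. (8) shows that $\sum_yG_{xy}^2\to\infty$ on the torus. Meanwhile $G_{xy}\to0$ with distance, uniformly in $L$ [11]. Hence $\sum_yG_{xy}^6=o(\sum_yG_{xy}^2)$, and Eq. (7) gives

$$\lim_{L\to\infty}\sigma_r^2/\mathcal B=8/\pi^4 .$$

Table I summarizes the consequences.

**Table I.** Size dependence at fixed temperature. For Potts models, $S_{\max}=\log(N+1)$. The recent preprints [15,17,18] supply values of $\eta$ only and are not used in Theorems 1–3.

| Model and regime | $\sigma_r$ | $\lim S_r/S_{\max}$ | Source of $\eta$ |
|---|---|---|---|
| Ising at $T_c$ | $\asymp L^{-1/4}$ | $7/8$ | [13] |
| Three-state Potts at $T_c$ | $L^{-4/15+o(1)}$ | $13/15$ | [17] |
| Four-state Potts at $T_c$ | $L^{-1/4+o(1)}$ | $7/8$ | [18] |
| Potts, $q\le4$, ordered | $\asymp1$ | $1/2$ | not needed |
| Potts, $q\le4$, or $XY$, disordered | $\asymp L^{-1}$ | $1/2$ | not needed |
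| $XY$ at $T_{\rm BKT}$ | $L^{-1/4+o(1)}$ | $7/8$ | [15] |
| $XY$ below $T_{\rm BKT}$ | $L^{-\eta+o(1)}$ | $1-\eta/2$ | existence assumed |
| Clock, $q\ge5$, critical phase | $L^{-\eta+o(1)}$ | open | torus decay assumed |

## V. Summary and discussion

The uncertainty of distances is determined by the ordinary two-point function, up to explicit constants, in all the ferromagnets considered here. This explains the exponents found in Ref. [3] for multilevel and continuous spins.

The participation entropy also measures $\eta$, but it responds differently to order. In an ordered Potts phase, the distance concentrates in two narrow peaks, so its variance is large while its entropy is only $\log L+O(1)$. At criticality the distance spreads over about $L^{2-\eta}$ values, which produces the entropy peak.

We have not determined the entropy for clock models with $q\ge5$, for the kagome Ising model, or at first-order transitions. For clock models, Theorem 1 identifies the two exponents but does not prove that $\eta$ exists.

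## Appendix A: Ising and Potts models

### 1. Random-cluster estimates

Each sample is obtained by coloring the clusters of a random-cluster configuration independently and uniformly. Thus $G_{xy}=\mathbb P(x\leftrightarrow y)$. We use the FKG inequality, the domain Markov property, and monotonicity in temperature and boundary conditions.

Let $\Lambda_n(x)$ be the box of radius $n$ around $x$, and let $A_x^n=\{x\leftrightarrow\partial\Lambda_n(x)\}$. Write $\rho(n)$ for the probability of $A_0^n$ in the critical infinite system, with $\rho(0)=1$. Then $G_c(n)\asymp\rho(n)^2$.

The following estimates hold with arbitrary boundary conditions on $\Lambda_{4n}$.

**(F1)** For $n\le\xi$, the annulus $\Lambda_{2n}\setminus\Lambda_n$ contains an open circuit around the origin with probability at least $c$, whatever the edges outside the annulus. The same holds for a dual circuit.

**(F2)** For $0\le k<n\le\xi$, we have $\mathbb P(\Lambda_k\leftrightarrow\partial\Lambda_n)\asymp\rho(n)/\rho(k)$. Also, for some $\alpha<1/2$ and all $1\le k\le n$, we have $\rho(n)/\rho(k)\ge c(k/n)^\alpha$.

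**(F3)** For $T>T_c$, the probability that $\Lambda_{2n}$ contains an open path of diameter at least $n/10$ is at most $Ce^{-cn/\xi}$. For $T<T_c$, the same holds for dual paths.

Statements (F1) and (F2) are the crossing, mixing and arm estimates of Refs. [19,20]; see Theorems 1.3 and 1.4 and Sec. 2 of Ref. [20]. The strict bound $\alpha<1/2$ holds because the two-arm exponent is below one [21], while the two-arm probability is at most a constant times the square of the one-arm probability.

Here is how (F3) follows. For $T>T_c$ and $|x|\ge5\xi$, glue translates of a connection using (F1) and FKG. In infinite volume this gives

$$[c\,\mathbb P(\Lambda_\xi\leftrightarrow\Lambda_\xi(x))]^k\le\mathbb P(\Lambda_\xi\leftrightarrow\Lambda_\xi(kx)).$$

Letting $k\to\infty$ yields $\mathbb P(\Lambda_\xi\leftrightarrow\Lambda_\xi(x))\le Ce^{-|x|/\xi}$. A union bound over pairs of boxes proves (F3) in infinite volume.

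For other boundary conditions, condition on the edges of $\Lambda_{2n}$. By comparison with $T_c$, a dual circuit surrounds this box in $\Lambda_{4n}$ with probability at least $c$. Inside the outermost such circuit, the measure is dominated by the infinite-volume one. The bound therefore changes by a constant factor. Duality, which preserves $\xi$ up to constants [20], gives the case $T<T_c$.

### 2. Uncertainty

Put $k=|x-y|$ and $\rho_k=\rho(\min\{k,\ell\})$. Applying (F2) in disjoint boxes around $x$ and $y$ gives $G_{xy}\le C\rho_k^2$.

For $T>T_c$ and $k\ge C\ell$, a connecting path also crosses the region at distances $k/4$ to $k/2$ from $x$. Covering this region by a bounded number of boxes, (F3) supplies an extra factor $Ce^{-ck/\ell}$.

Conversely, two arms and a circuit give $G_{xy}\ge c\rho(\ell)^2$ for $k\le\ell/40$. Since $4\alpha<2$,

$$\sum_y\rho_k^4\,e^{-ck/\ell}\le C\ell^2\rho(\ell)^4,\qquad \sum_y\rho_k^4\le CL^2\rho(\ell)^4. \tag{A1}$$

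Theorem 1 now proves Eq. (4), except for the lower bound when $T<T_c$ and $L\ge C_0\xi$, where $C_0$ is a large constant.

In that regime, let $m=\lfloor L/20\rfloor$, $\vartheta=\mathbb P(A_x^m)$ and $\varepsilon_j=Ce^{-cj/\xi}$. For $j\le m$, let $D_x^j$ be the decreasing event that a dual circuit in $\Lambda_m(x)$ surrounds $x$ and is not contained in $\Lambda_j(x)$. Summing (F3) over dyadic scales gives $\mathbb P(D_x^j)\le\varepsilon_j$.

A cluster of $x$ that reaches distance $j$ but not $m$ forces $D_x^j$. By FKG,

$$\mathbb P(A_x^j\setminus A_x^m)\le\varepsilon_j\mathbb P(A_x^j),\qquad \mathbb P(\{x\leftrightarrow y\}\setminus A_x^m)\le\varepsilon_kG_{xy}. \tag{A2}$$

Let $\vartheta_j$ be the probability of $A_0^j$ in $\Lambda_{4j}$ with wired boundary. An open circuit surrounds $\Lambda_j$ in $\Lambda_{2j}$ with probability at least $1-\varepsilon_j$. Conditioning on the outermost one and using Eq. (A2), we obtain, when $\varepsilon_j<1$,

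$$\vartheta\ge(1-\varepsilon_j)^2\vartheta_j. \tag{A3}$$

Taking $j$ to be a large multiple of $\xi$ gives $\vartheta\ge c\rho(\xi)$. Together with (F2), this shows $\vartheta\asymp\rho(\xi)$.

Let $\mathcal N$ be the increasing event that no box of radius $2m$ contains a dual path of diameter at least $m/10$. By (F3), $\mathbb P(\mathcal N^c)\le Ce^{-cL/\xi}$. On $\mathcal N$, all $m\times\lceil m/5\rceil$ rectangles, in either orientation, have lengthwise open crossings. These form one cluster, which contains every $x$ for which $A_x^m$ occurs. Thus $G_{xy}\ge\vartheta^2/2$ by FKG, completing Eq. (4).

### 3. Upper bound on the entropy

An integer variable of variance $v$ has entropy at most $\frac12\log[2\pi e(v+1/12)]$. Applied to $R$, this gives the upper bound in Eq. (5) outside the ordered regime just considered.

In that regime, note that $R$ is an affine function of $Q=\sum_xs_x\cdot s_x'$. Let $\mathcal K$ be the set of sites where $A_x^m$ occurs in both samples, and put $W=|\mathcal K|$.

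For $k\ge C\xi$ and $j=\lfloor k/10\rfloor$, we have $\mathbb P(A_x^m\cap A_y^m)\le\vartheta_j^2$. Using Eq. (A3) for these $k$, and (F2) for smaller $k$, gives

$$\mathbb P(A_x^m\cap A_y^m)^2-\vartheta^4\le C\rho_k^4e^{-ck/\xi}.$$

By Eq. (A1), $\operatorname{Var}W\le C\Gamma^2$, where $\Gamma=L\xi\rho(\xi)^2$.

Given the clusters, $s_x\cdot s_x'$ and $s_y\cdot s_y'$ are orthogonal unless $x\leftrightarrow y$ in both samples. Equation (A2) therefore gives

$$\mathbb E\Big(\sum_{x\notin\mathcal K}s_x\cdot s_x'\Big)^2\le2\sum_{x,y}\varepsilon_kG_{xy}^2\le C\Gamma^2.$$

Let $U$ be the value of $s_x\cdot s_x'$ at the first site of $\mathcal K$ in a fixed ordering, or $1$ if $\mathcal K$ is empty. When $\mathcal N$ holds in both samples, the sum over $\mathcal K$ equals $UW$. Otherwise it differs from $UW$ by at most $2W$. The mean square of this error is at most

$$C\operatorname{Var}W+CL^4\vartheta^4e^{-cL/\xi}\le C\Gamma^2.$$

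Hence $\mathbb E(Q-U\,\mathbb EW)^2\le C\Gamma^2$. Since $U$ takes two values, conditioning on it and using concavity of the logarithm gives $S_r\le\log\Gamma+C$.

### 4. Lower bound on the entropy

We bound $\Phi(t)=\mathbb Ee^{itR}$. First condition on all spins outside a set of at least $cN$ mutually nonadjacent sites. The remaining $d_x$ are independent Bernoulli variables with parameters in $[c,1-c]$. Therefore

$$|\Phi(t)|\le e^{-cNt^2},\qquad |t|\le\pi. \tag{A4}$$

For $1\le n\le\ell/40$, put $w_n=n^2\rho(n)^2$. Place $M\asymp(L/n)^2$ disjoint translates of $\Lambda_{16n}$ in the torus. Call such a cell *good* if its interior contains entire clusters $\mathcal C,\mathcal C'$ of the two samples with

$$cw_n\le|\mathcal C\cap\mathcal C'|\le Cw_n .$$

We claim that a cell is good with probability at least $c$, whatever the edges outside it.

Let $W_n$ count the sites of $\Lambda_n$ connected to $\partial\Lambda_{2n}$ in both samples. By (F2), $\mathbb EW_n\asymp w_n$. For two sites at distance $k$ to reach $\partial\Lambda_{2n}$ in one sample, there must be two arms up to scale $k$ and one from scale $k$ to $n$. This has probability at most $C\rho(k)\rho(n)$. Thus

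$$\mathbb EW_n^2\le Cn^2\rho(n)^2\sum_{k\le2n}(k+1)\rho(k)^2\le Cw_n^2.$$

By the Paley–Zygmund inequality, $W_n\ge cw_n$ with probability at least $c$.

At a constant cost in probability, FKG and (F1) add open circuits in $\Lambda_{2n}\setminus\Lambda_n$ in both samples. A further use of (F1) adds dual circuits in $\Lambda_{4n}\setminus\Lambda_{2n}$. The counted sites then belong to a single enclosed cluster in each sample.

Every site of $\mathcal C\cap\mathcal C'$ lies in $\Lambda_{4n}$ and satisfies $A_x^n$ in both samples. The expected number of such sites is at most $Cw_n$. Markov's inequality completes the claim.

Now condition on all edges, choose one pair of clusters in each good cell, and condition on all other colors. Up to a constant, $R$ is a sum of independent terms $Y(a,a')$, one per good cell, where $a,a'$ are the two uniform colors. Sites in only one of the two clusters cancel from the combination

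$$[Y(1,2)-Y(1,1)]+[Y(2,1)-Y(2,2)]=2|\mathcal C\cap\mathcal C'|.$$

Let $\tilde Y$ be an independent copy of $Y$. Since $2\sin^2u+2\sin^2v\ge\sin^2(u+v)$,

$$1-|\mathbb Ee^{itY}|^2=\mathbb E[1-\cos t(Y-\tilde Y)]\ge q^{-4}\sin^2(t|\mathcal C\cap\mathcal C'|).$$

The number of good cells dominates a binomial variable with parameters $M,c$. Hence, for a small constant $c_1$,

$$|\Phi(t)|\le\exp[-c(L/n)^2w_n^2t^2],\qquad |t|\le c_1/w_n. \tag{A5}$$

For $\ell\ge40$, use the scales $n_i=\lfloor2^{-i}\ell/40\rfloor$ down to $1$, and put $t_i=c_1/w_{n_i}$. Consecutive $w_{n_i}$ are comparable, and $t_i\le C4^i/w_\ell$. Apply Eq. (A5) at scale $n_0$ for $|t|\le t_0$, and at scale $n_i$ for $t_{i-1}<|t|\le t_i$. The remaining frequencies satisfy $|t|\ge c$ and are covered by Eq. (A4). This gives

$$\int_{-\pi}^{\pi}|\Phi|\,dt\le\frac{C\ell}{Lw_\ell}+\frac C{w_\ell}\sum_{i\ge1}4^ie^{-c4^i(L/\ell)^2}+Ce^{-cN}\le\frac C{L\ell\rho(\ell)^2}.$$

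For $\ell<40$, Eq. (A4) alone gives the last bound.

By Fourier inversion, every value of $R$ has probability at most $C/[L\ell\rho(\ell)^2]$. This proves the lower bound in Eq. (5).

Finally, Eq. (5) and (F2) imply

$$S_r(T_c)-S_r(T)\ge(1-2\alpha)\log(L/\ell)-C.$$

A maximizer must therefore have $\ell\ge cL$. ∎

## Appendix B: Higher harmonics in the $XY$ model

We show that $\lambda_k=\langle\cos k(\theta_x-\theta_y)\rangle$ satisfies $0\le\lambda_k\le G_{xy}^k$. Take $x\ne y$. By continuity, we may assume that all couplings are positive.

The Lee–Yang theorem for plane rotators [22] states that the partition function in complex fields $(h_z^1,h_z^2)$ is nonzero if $\operatorname{Re}h_z^1>|\operatorname{Im}h_z^2|$ at every site. Fixing $\theta_x=\phi$ and $\theta_y=-\phi$ subjects the other spins to the fields

$$h_z=\beta\big((J_{zx}+J_{zy})\cos\phi,\ (J_{zx}-J_{zy})\sin\phi\big).$$

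These satisfy the condition whenever $|\operatorname{Re}\phi|<\pi/2$.

The partition function of the other spins is even and $\pi$-periodic in $\phi$. It is thus an entire function $F$ of $w=\cos2\phi$, with all zeros in $(-\infty,-1]$. Moreover $|F(w)|\le Ce^{C|w|^{1/2}}$. By Hadamard factorization, the density of $\theta=\theta_x-\theta_y$ is proportional to

$$e^{\beta J_{xy}\cos\theta}\prod_j(1+\kappa_j\cos\theta),\qquad 0<\kappa_j\le1,\quad\sum_j\kappa_j<\infty.$$

The exponential is itself a limit of products of such factors.

Each factor has the log-concave Fourier sequence $(\kappa_j/2,1,\kappa_j/2)$. Convolution preserves log-concavity of nonnegative sequences without internal zeros. Since $\lambda_0=1$, it follows that $0\le\lambda_k\le\lambda_1^k$.

The function $|\theta|/\pi-1/2$ has only odd harmonics. Every term after the first in Eq. (3) therefore has $k\ge3$, which proves Eq. (7). ∎

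## Appendix C: Finite-size uncertainty in the $XY$ model

In Appendices C and D, constants depend only on $T_0$. Put $\psi_x=\theta_x-\theta_x'$. For an $n\times n$ square $B$, define

$$Q_B=\sum_{x\in B}e^{i\psi_x},\qquad V_n^2=\mathbb E|Q_B|^2=\sum_{x,y\in B}G_{xy}^2.$$

The sequence $V_n$ is nondecreasing, and $V_1=1$. The triangle inequality gives

$$V_{n'}\le\lceil n'/n\rceil^2V_n. \tag{C1}$$

By Theorem 1, $\operatorname{Var}R\asymp V_L^2$.

### 1. Fourth moments

We use Ginibre's inequalities [23] and the component inequality [24]

$$\Big\langle\prod_{x\in A}\cos\theta_x\prod_{y\in A'}\sin\theta_y\Big\rangle\le\Big\langle\prod_{x\in A}\cos\theta_x\Big\rangle\Big\langle\prod_{y\in A'}\sin\theta_y\Big\rangle. \tag{C2}$$

It allows repeated sites and nonnegative fields along $\theta=0$. All three expectations are nonnegative.

In zero field, put

$$F_2=\langle e^{i(\theta_1+\theta_2-\theta_3-\theta_4)}\rangle,\quad F_3=\langle e^{i(\theta_1-\theta_2+\theta_3-\theta_4)}\rangle,\quad F_4=\langle e^{i(\theta_1-\theta_2-\theta_3+\theta_4)}\rangle.$$

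Taking $A=\{1,2\}$ and then $A=\{1,4\}$ in Eq. (C2), with $A'$ the complementary pair, gives

$$F_3+F_4-F_2\le2G_{12}G_{34},\qquad F_3+F_2-F_4\le2G_{14}G_{23}.$$

Hence $0\le F_3\le G_{12}G_{34}+G_{14}G_{23}$, a form of the Gaussian inequality [25].

Let $Z,Z'$ be linear combinations of the $e^{i\psi_x}$ with nonnegative coefficients. Averaging over the two samples squares each correlation, so Minkowski's inequality yields

$$\mathbb E|Z|^2|Z'|^2\le\Big(\sqrt{\mathbb E|Z|^2\,\mathbb E|Z'|^2}+\mathbb E\,Z\overline{Z'}\Big)^2. \tag{C3}$$

In particular, $\mathbb E|Z|^4\le4(\mathbb E|Z|^2)^2$.

### 2. Smooth rotations

The following estimate is a quantitative form of Pfister's argument [10]. Let $p$ be the Gibbs density in a region with arbitrary fixed boundary spins. Let $g$ be a real function vanishing outside the region, and put $\mathcal D(g)=\sum_{\langle xy\rangle}(g_x-g_y)^2$.

The second derivative of $a\mapsto\log p(\theta-ag)$ is at most $\beta\mathcal D(g)$ in absolute value. Therefore

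$$p(\theta-g)^3\le e^{3\beta\mathcal D(g)}\,p(\theta)^2\,p(\theta-3g).$$

Dividing by $p(\theta)^2$ and integrating bounds the $L^3$ norm of $p(\theta-g)/p(\theta)$. Hölder's inequality then gives, for any observable $F$,

$$\mathbb E|F(\theta+g)|\le e^{\beta\mathcal D(g)}\,\|F\|_{3/2}. \tag{C4}$$

For shifts of both samples, the two energies $\mathcal D$ add. A bounded rotation of a square, tapered linearly to zero over a distance comparable to its side, has $\mathcal D(g)\le C$.

### 3. Proof of Eq. (8)

Take $n=\lfloor L/4\rfloor$, and let $B^+$ be the square of side $3n$ concentric with $B$. Let $V^{\rm f}$ be the value of $V_n$ for free boundary conditions on $B^+$. Let $V^{\rm w}$ be its value when all sites outside $B^+$ are merged into one spin. By Ginibre's inequalities, the values on the torus and on $\mathbb Z^2$ both lie between $V^{\rm f}$ and $V^{\rm w}$.

In the merged system, Eq. (C3) and Hölder's inequality give $\mathbb E|Q_B|\ge V^{\rm w}/2$. Fix the merged spin at angle zero in each sample, which does not change the law of $|Q_B|$. Put

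$$Y=\sum_{x\in B}\sin\theta_x\sin\theta_x'.$$

By Eq. (C2), the boundary field decreases the sine correlations. Hence $\|Y\|_2\le V^{\rm f}/2$.

Expanding $e^{i\psi_x}$ in sines and cosines writes $Q_B$ as four terms. Up to a phase, each is obtained from $Y$ by rotating $B$ through $\pi/2$ in neither, one or both samples. Equation (C4) gives $\mathbb E|Q_B|\le C\|Y\|_2$, and so $V^{\rm w}\le CV^{\rm f}$.

The torus value $V_n$ is therefore comparable to the infinite-volume value $V_n^\infty$. Finally,

$$(V_n^\infty)^2\le L^2\sum_{|x|\le L}G^\infty(x)^2\le(V_{3L}^\infty)^2.$$

Together with Eq. (C1), this proves Eq. (8). ∎

## Appendix D: Entropy in the $XY$ model

Put $V=V_L$ and $X=(R-\mathbb ER)/V$, so that $\operatorname{Var}X\asymp1$. We show that the density of $X$ is uniformly bounded in $L^s$ for some $s>1$.

### 1. Block overlaps

Place $M=\lfloor L/(7n)\rfloor^2$ disjoint cells of side $7n$ in the torus. In cell $j$, take concentric squares $B_j\subset B_j^+\subset A_j$ of sides $n,3n,5n$. Choose two functions with bounded $\mathcal D$:

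- $g_j$ takes values in $[0,\pi/2]$, equals $\pi/2$ on $B_j$, and vanishes outside $B_j^+$.
- $\chi_j$ equals $1$ on $B_j^+$ and vanishes outside $A_j$.

Use translates of the same functions in all cells, and define

$$R_j=\sum_{x\in A_j}d_x,\qquad Z_j=\sum_x\sin g_j(x)\,e^{i\psi_x},\qquad m=\mathbb E|Z_j|^2.$$

Equations (2) and (C1) give $V_n\le\sqrt m\le9V_n$ and $\operatorname{Var}R_j\le Cm$.

To bound $m_{jk}=\mathbb EZ_j\overline{Z_k}$ for $j\ne k$, we apply the complex rotation of McBryan and Spencer [11] to whole blocks. Fix $x_j\in B_j^+$, and let $D\ge4n$ be its distance to $B_k^+$. Shift the angles of the first sample by $iw_x$, where

$$w_x=\gamma\Big[\log\frac D{\max\{3n,|x-x_j|\}}\Big]_+,\qquad \gamma=\min\{1,T_0/24\}.$$

This multiplies $Z_j\overline{Z_k}$ by $(3n/D)^\gamma$. At most $12a$ edges join distances $a$ and $a+1$ from $x_j$, and $|\nabla w|\le\gamma/a$ on them. The modulus of the Gibbs weight therefore grows by at most

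$$\exp\Big[\beta\sum(\cosh\nabla w-1)\Big]\le C(D/3n)^{\gamma/2}.$$

Since $\mathbb E|Z_j||Z_k|\le m$, we obtain $m_{jk}\le Cm(n/D)^{\gamma/2}$.

Equation (C3) gives $\operatorname{Cov}(|Z_j|^2,|Z_k|^2)\le3m\,m_{jk}$. Summing over cells,

$$\operatorname{Var}\Big(\frac1{Mm}\sum_j|Z_j|^2\Big)\le CM^{-\gamma/4}. \tag{D1}$$

### 2. Conditional fluctuations of the distance

Let $\mathcal F$ specify both samples outside $\bigcup_jA_j$. Given $\mathcal F$, the $R_j$ are independent, and $R-\sum_jR_j$ is fixed.

The first Fourier coefficient of $|\psi|/\pi$ is $-2/\pi^2$. This gives the identity

$$\int_0^{2\pi}\frac{da}{2\pi}\,e^{-ia}\big[R_j(\psi+a\chi_j+g_j)-R_j(\psi+a\chi_j-g_j)\big]=-\frac{4i}{\pi^2}Z_j .$$

Subtract $\mathbb E[R_j\mid\mathcal F]$ from both terms in the bracket, and apply Eq. (C4) conditionally. With $\tilde R_j$ a conditionally independent copy of $R_j$, Jensen's inequality gives

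$$\mathbb E\big[|Z_j|\mid\mathcal F\big]\le C\,\mathbb E\big[|R_j-\tilde R_j|^{3/2}\mid\mathcal F\big]^{2/3}. \tag{D2}$$

Let $\mathsf E$ denote conditional expectation given $\mathcal F$, followed by a uniform average over $j$. Put $\zeta=|Z_j|/\sqrt m$ and $Y=(R_j-\tilde R_j)/\sqrt m$. For large $\mu$, consider the $\mathcal F$-measurable event

$$\mathcal E=\{\mathsf E\zeta^2\ge\tfrac12,\quad \mathsf E\zeta^4\le\mu,\quad \mathsf EY^2\le\mu\}.$$

Equations (D1) and (C3), with the Chebyshev and Markov inequalities, give

$$\mathbb P(\mathcal E^c)\le C(M^{-\gamma/4}+\mu^{-1}). \tag{D3}$$

On $\mathcal E$, Hölder's inequality gives $\mathsf E\zeta\ge(8\mu)^{-1/2}$. By Eq. (D2), $\mathsf E|Y|^{3/2}\ge c\mu^{-3/4}$. Values $|Y|>\mu^4$ contribute at most $\mu^{-1}$ to this moment. For $\mu$ large enough, it follows that

$$\mathsf E\big[Y^2\,\mathbf 1_{|Y|\le\mu^4}\big]\ge c/\mu .$$

Let $\Phi_j(t)=\mathbb E[e^{itR_j}\mid\mathcal F]$. For $|t|\sqrt m\le\mu^{-4}$, the inequality $1-\cos v\ge v^2/3$ on $[-1,1]$ gives

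$$\sum_j(1-|\Phi_j(t)|^2)=M\,\mathsf E[1-\cos(t\sqrt m\,Y)]\ge cMmt^2/\mu.$$

Thus, on $\mathcal E$ and for these $t$,

$$\big|\mathbb E[e^{itR}\mid\mathcal F]\big|\le e^{-cMmt^2/\mu}. \tag{D4}$$

### 3. Choice of scales

Let $u_0\le u\le V^{2/3}$, where $u_0$ is a large constant. Choose the largest $n$ with $V_n\le Vu^{-3/2}$. By Eq. (C1), $\sqrt m\asymp Vu^{-3/2}$ and $M\ge cu^{3/2}$.

Take $\mu=u^{1/10}$. For $u\le|v|\le4u$, the frequency $t=v/V$ satisfies $|t|\sqrt m\asymp u^{-1/2}$, which is below $\mu^{-4}$. Equations (D3) and (D4) give an event $\mathcal E_u$ and a constant $\delta>0$ such that

$$\mathbb P(\mathcal E_u^c)\le Cu^{-\delta},\qquad \big|\mathbb E[e^{ivX}\mathbf 1_{\mathcal E_u}]\big|\le e^{-cu^{2/5}}\quad(u\le|v|\le4u). \tag{D5}$$

For higher frequencies, condition on the second sample, and on the first outside a set of at least $cN$ mutually nonadjacent sites. The remaining $d_x$ are independent, with densities on $[0,1]$ between $e^{-8\beta}$ and $e^{8\beta}$. Their characteristic functions are bounded by $e^{-c\min\{t^2,1\}}$ and have bounded $L^2$ norms.

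Since $V\le N$, we have $Nv^2/V^2\ge|v|^{1/2}$ for $|v|\ge V^{2/3}$. For $|v|\ge V$, apply the Cauchy–Schwarz inequality to two of the factors and the pointwise bound to the others. The result is

$$\int_{|v|\ge V^{2/3}}|\mathbb Ee^{ivX}|\,dv\le\int_{\mathbb R}e^{-c|v|^{1/2}}dv+CVe^{-cN}\le C. \tag{D6}$$

### 4. From Fourier bounds to entropy

Let $P$ be the density of $X$. Take a Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\varphi_k(x)=2^k\varphi(2^kx)$.

Fix $k_0$ with $2^{k_0}\ge u_0$. Let $k_1\ge k_0$ be the smallest integer with $2^{k_1}\ge V^{2/3}$. Decompose

$$P=P*\varphi_{k_0}+\sum_{k_0\le k<k_1}P*(\varphi_{k+1}-\varphi_k)+(P-P*\varphi_{k_1}).$$

The first term is uniformly bounded, and so is the last by Eq. (D6).

The $k$th summand has frequencies $2^k\le|v|\le2^{k+2}$. In this summand, split the law of $X$ according to $\mathcal E_{2^k}$. By Eq. (D5), the part on this event has supremum at most $C2^k\exp(-c2^{2k/5})$, which is summable in $k$. The other part has $L^1$ norm at most $C2^{-\delta k}$ and supremum at most $C2^k$. Its $L^s$ norms are therefore summable for $s=1+\delta/2$.

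Thus $P=P_1+P_2$ with $\|P_1\|_\infty\le C$ and $\|P_2\|_s\le C$. Where $P>2C$ we have $P\le2|P_2|$, and elsewhere $P^s\le(2C)^{s-1}P$. Hence $\int P^s\le C'$, and Jensen's inequality gives

$$h(X)=-\int P\log P\ge-\frac{\log C'}{s-1}.$$

The Gaussian bound $h(X)\le\frac12\log(2\pi e\operatorname{Var}X)$ supplies the other direction. Rescaling yields $h(r)=\log\sigma_r+O(1)$.

Finally, Jensen's inequality within each bin gives $S_r\ge h(r)+\log n_b$. The bin index has standard deviation at most $n_b\sigma_r+1$. The bound for integer variables used in Appendix A then gives $S_r\le\log(n_b\sigma_r)+C$ whenever $n_b\sigma_r\ge1$. This proves Eq. (9). ∎

## References

[1] J. Carrasquilla and R. G. Melko, Nat. Phys. **13**, 431 (2017).

[2] T. Mendes-Santos, X. Turkeshi, M. Dalmonte, and A. Rodriguez, Phys. Rev. X **11**, 011040 (2021).

[3] W.-Y. Su, Y.-J. Liu, N. Ma, and C. Cheng, *Probing phase transitions with correlations in configuration space*, arXiv:2404.07087.

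[4] B. A. Berg, A. Billoire, and W. Janke, Phys. Rev. E **66**, 046122 (2002).

[5] Y.-J. Liu, W.-Y. Su, Y.-F. Yang, N. Ma, and C. Cheng, *On the criticality of the configuration-space statistical geometry*, arXiv:2508.00787.

[6] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[7] O. Cohen-Alloro and R. Peled, Ann. Appl. Probab. **30**, 2439 (2020).

[8] J. Dubédat and H. Falconet, *Random clusters in the Villain and XY models*, arXiv:2210.03620.

[9] F. Camia, C. Garban, and C. M. Newman, *Planar Ising magnetization field II*, arXiv:1307.3926.

[10] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] Y. Ollivier, J. Funct. Anal. **256**, 810 (2009).

[13] B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[14] D. van Engelenburg and M. Lis, Commun. Math. Phys. **399**, 85 (2023).

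[15] OpenAI, *The critical correlation exponent of the planar XY model*, preprint, github.com/openai/math (2026).

[16] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

[17] *Mixing-rate and thermal exponents for planar random-cluster models*, arXiv:2612.12312, Sec. 5.3, and the one-arm result used there.

[18] H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu, and J. Xia, *Critical exponents for planar random-cluster model with cluster-weight q = 4*, arXiv:2605.30030.

[19] H. Duminil-Copin, V. Sidoravicius, and V. Tassion, *Continuity of the phase transition for planar random-cluster and Potts models with 1 ≤ q ≤ 4*, arXiv:1505.04159.

[20] H. Duminil-Copin and I. Manolescu, *Planar random-cluster model: scaling relations*, arXiv:2011.15090.

[21] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[22] F. Dunlop, Commun. Math. Phys. **69**, 81 (1979); E. H. Lieb and A. D. Sokal, *ibid.* **80**, 153 (1981).

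[23] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[24] J. L. Monroe, J. Math. Phys. **16**, 1809 (1975); H. Kunz, C.-E. Pfister, and P.-A. Vuillermot, J. Phys. A **9**, 1673 (1976). For a review, see C. Benassi, B. Lees, and D. Ueltschi, arXiv:1611.06019.

[25] J. Bricmont, J. Stat. Phys. **17**, 289 (1977).
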